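\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\re}{\mathrm{e}}
\newcommand*{\rv}{\mathrm{v}}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\Opt}{Opt}

\title{A short proof of non-nestedness in isoperimetric problems\\ on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber and Erde asked whether every Cayley graph on $\Z^d$ has nested extremal sets for its edge- and vertex-isoperimetric problems.
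Briggs and Wells showed that both answers are negative when $d=1$, even for sizes which are arbitrarily large and arbitrarily far apart.
We give a short, self-contained proof of their theorem.
For edges, we exhibit a graph whose extremal sets are cliques at one size and bipartite at another.
For vertices, we show that the edge problem can be simulated by the vertex problem on a second Cayley graph.
We also shorten their proof that long intervals are always extremal.
\end{abstract}

\section{Introduction}

A finite set $A$ of vertices in a directed graph $G$ has an \emph{edge-boundary} and a \emph{vertex-boundary}, given respectively by
\begin{align*}
\partial_{\re,G}A&\eqdef\{(u,v)\in E(G):u\in A,\ v\notin A\},\\
\partial_{\rv,G}A&\eqdef\{v\notin A:(u,v)\in E(G)\text{ for some }u\in A\}.
\end{align*}
The two \emph{isoperimetric problems} on $G$ ask how small these can be once $\abs A$ is prescribed.
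For $i\in\{\re,\rv\}$, we write $\Opt_{i,G}(n)$ for the family of $n$-element sets $A$ which minimize $\abs{\partial_{i,G}A}$.
\medskip

Our graphs are the Cayley graphs $\cay(\Z^d,B)$, which have an edge from $x$ to $x+b$ for all $x\in\Z^d$ and $b\in B$.
Here $B$ is a finite set which generates $\Z^d$ as a group.
When $B$ is \emph{symmetric}, meaning that $B=-B$, the graph may be regarded as undirected.

\begin{question}[Barber--Erde~\cite{BE}]\label{q.main}
Given such a graph $G$ and $i\in\{\re,\rv\}$, can $\Z^d$ be enumerated so that, for every $n$, the first $n$ points form a member of $\Opt_{i,G}(n)$?
\end{question}

Such enumerations were found by Bollob\'as--Leader~\cite{BL} for edges in the $\ell_1$-lattice, by Wang--Wang~\cite{WW} for vertices in the $\ell_1$-lattice, and by Radcliffe--Veomett~\cite{RV} for vertices in the $\ell_\infty$-lattice.
Briggs and Wells discovered that they need not exist in general.

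\begin{theorem}[Briggs--Wells~{\cite[Theorem 1.2]{BW}}]\label{not_nested}
Let $N$ be an integer and let $i\in\{\re,\rv\}$.
There are integers $n_1,n_2$ with $N\leq n_1\leq n_2-N$ and a finite symmetric generating set $B$ of $\Z$ such that, for $G=\cay(\Z,B)$, no member of $\Opt_{i,G}(n_2)$ contains a member of $\Opt_{i,G}(n_1)$.
\end{theorem}

Their proof takes $B=\pm\{1,b\}$ for edges and $B=\pm\{1,b-1,b,b+1\}$ for vertices.
Through an analysis of missing residue classes, it shows that an optimal set either is an interval or lifts to a grid on $\Z^2$.
It then applies the sharp isoperimetric inequalities for two such grids, together with their equality cases.
Strachan and Swanepoel~\cite{SS} later gave counterexamples for the edge-boundary in each dimension $d\geq2$, where nestedness fails no matter how many initial sizes are ignored.

We prove Theorem~\ref{not_nested} by two counting arguments, with no grid inequality, compression or case analysis.
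The proof also lets us prescribe the two sizes, and it makes the optimal sets nearly disjoint.

\begin{theorem}\label{two_points}
Let $n_1\geq3$ and $n_2\geq8n_1$ be integers and let $i\in\{\re,\rv\}$.
There is a finite symmetric generating set $B$ of $\Z$ such that, for $G=\cay(\Z,B)$,
\[
\abs{A_1\cap A_2}\leq2\qquad\text{for all }A_1\in\Opt_{i,G}(n_1)\text{ and }A_2\in\Opt_{i,G}(n_2).
\]
\end{theorem}

Briggs and Wells complemented their counterexamples with a positive result.
It plays no role in the theorems above, but it too has a short proof, which we include.

\begin{theorem}[Briggs--Wells~{\cite[Theorem 1.3]{BW}}]\label{interval_opt}
Let $G=\cay(\Z,B)$ for a finite generating set $B$ of $\Z$.
For all sufficiently large $n$, the interval $\{1,\dots,n\}$ lies in both $\Opt_{\re,G}(n)$ and $\Opt_{\rv,G}(n)$.
\end{theorem}

Section~\ref{sec:construction} contains the whole proof of Theorems~\ref{not_nested} and~\ref{two_points}.
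Theorem~\ref{interval_opt} is treated in Section~\ref{sec:intervals}, and Section~\ref{sec:remarks} comments on higher dimensions and on the limits of the method.

\subsection{Notation and preliminaries}

We use $[n]\eqdef\{1,\dots,n\}$, $\pm B\eqdef B\cup(-B)$ and $A+B\eqdef\{a+b:a\in A,\ b\in B\}$, and we write $A+b$ for a translate of $A$.
If $G=\cay(\Z,B)$, then
\begin{equation}\label{eqn:boundaries}
\abs{\partial_{\re,G}A}=\sum_{b\in B}\abs{(A+b)\setminus A}\qquad\text{and}\qquad\partial_{\rv,G}A=(A+B)\setminus A.
\end{equation}
Neither boundary depends on whether $0\in B$, so $0$ may be discarded from any generating set in which it appears.

\section{Building non-nested extremal sets}\label{sec:construction}

In a regular graph, a set has small edge-boundary exactly when it spans many edges.
Cliques are therefore optimal whenever they exist.
At a larger size, however, a complete bipartite graph can be denser than anything built from small cliques.
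We first arrange for this to happen in a Cayley graph on $\Z$, and then carry the example over to vertex-boundaries.

\subsection{The edge-isoperimetric problem}

As in~\cite{BW}, short generators compete with long ones, and we sort the points of a set by residue class.

\begin{prop}\label{edge}
Fix integers $q\geq3$ and $n\geq8q$, and let $G=\cay(\Z,B)$ where
\[
B=\pm\bigl([q-1]\cup\{qj:j\in[n]\text{ is odd}\}\bigr).
\]
Then every member of $\Opt_{\re,G}(q)$ is a clique, and every member of $\Opt_{\re,G}(n)$ induces a bipartite graph.
\end{prop}
\begin{proof}
Let $e(A)$ be the number of undirected edges inside $A$.
Since $\abs{\partial_{\re,G}A}=\abs B\abs A-2e(A)$, the optimal sets of a given size are those which maximize $e(A)$.
The first claim follows because $[q]$ is a clique.
\medskip

Each residue class modulo $q$ induces a bipartite graph: color $r+qj$ by the parity of $j$.
It is thus enough to show that any $A\in\Opt_{\re,G}(n)$ lies in one class.
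Let $s_0,\dots,s_{q-1}$ count the points of $A$ in the $q$ classes, and fix a class $C$ attaining $s=\max_rs_r$.

By bipartiteness, at most $\sum_rs_r^2/4\leq sn/4$ edges inside $A$ stay within a class.
Every other edge inside $A$ has an end among the $n-s$ points of $A\setminus C$, and each vertex has only $2(q-1)\leq n/4-2$ neighbors outside its own class.
Hence
\[
e(A)\leq\frac{sn}4+\Bigl(\frac n4-2\Bigr)(n-s)=\frac{n^2}4-2(n-s).
\]
On the other hand, $\{q,2q,\dots,nq\}$ induces a complete bipartite graph with $\lfloor n^2/4\rfloor$ edges.
So $e(A)\geq\lfloor n^2/4\rfloor$, which forces $s=n$.
\end{proof}

\subsection{The vertex-isoperimetric problem}

The set $A+\{0,b\}$ has $\abs A+\abs{(A+b)\setminus A}$ elements, so its size records the boundary edges in direction $b$.
Barber and Erde~\cite{BE} used this to relate the edge problem asymptotically to the vertex problem for the \emph{sum} of the pairs $\{0,b\}$.
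We take instead a \emph{union} of many translates of these pairs.
The translates are placed along a set with few repeated differences, so that the total overlap stays bounded however many we use.
Sidon-type sets are a familiar means of avoiding coincidences in Cayley graphs; see Babai--S\'os~\cite{BS}.

\begin{lemma}\label{transfer}
Let $B$ be a finite symmetric generating set of $\Z$ and let $m$ be a positive integer.
There is a finite symmetric generating set $B'$ of $\Z$ such that, for $G=\cay(\Z,B)$ and $G'=\cay(\Z,B')$,
\[
\Opt_{\rv,G'}(n)\subseteq\Opt_{\re,G}(n)\qquad\text{for every }n\in[m].
\]
\end{lemma}
\begin{proof}
Set $k=m^2(\abs B+1)^2$ and $P=\pm\{4^j:1\leq j\leq k\abs B\}$.
Each positive integer has at most two representations as $p'-p$ with $p,p'\in P$.
Indeed, if $p<p'$ and $4^j=\max\{\abs p,\abs{p'}\}$, then $3\cdot4^{j-1}\leq p'-p\leq2\cdot4^j$.
The difference therefore determines $j$, and either $p'=4^j$ or $p=-4^j$.

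Give each positive $p\in P$ a label $b_p\in B$, using every label $k$ times, and put $b_{-p}=-b_p$.
Since $B=-B$, every label is now used $2k$ times.
Define
\[
B'\eqdef\bigcup_{p\in P}\{p,\ p+b_p\}.
\]
This set is symmetric, and it generates $\Z$ because each element of $B$ is a difference of two of its elements.
\medskip

Fix $A\subseteq\Z$ of size $n\in[m]$.
Then $A+B'$ is the union of the sets $X_p=A+\{p,p+b_p\}$, and by \eqref{eqn:boundaries} their total size is
\[
F(A)\eqdef\sum_{p\in P}\abs{X_p}=n\abs P+2k\abs{\partial_{\re,G}A}.
\]
To bound their overlaps, let $Y=A\cup(A+B)$, so that $n\leq\abs Y\leq\sqrt k$.
For $p<p'$, a point of $X_p\cap X_{p'}$ has the form $p+y=p'+y'$ with $y,y'\in Y$, and so $y-y'=p'-p>0$.
Each pair $y>y'$ arises in this way from at most two pairs $p<p'$, whence
\[
\sum_{p<p'}\abs{X_p\cap X_{p'}}\leq2\binom{\abs Y}2=\abs Y^2-\abs Y\leq k-n.
\]
By inclusion--exclusion, $F(A)-(k-n)\leq\abs{A+B'}\leq F(A)$.
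Deleting the points of $A$ costs at most $n$ more, so
\[
F(A)-k\leq\abs{\partial_{\rv,G'}A}\leq F(A).
\]

If $A\notin\Opt_{\re,G}(n)$, then some $n$-element set $A^*$ has smaller edge-boundary in $G$.
For this set,
\[
\abs{\partial_{\rv,G'}A^*}\leq F(A^*)\leq F(A)-2k<\abs{\partial_{\rv,G'}A},
\]
and so $A\notin\Opt_{\rv,G'}(n)$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorems~\ref{not_nested} and~\ref{two_points}}{Theorems 1.2 and 1.3}}

Take the set $B$ from Proposition~\ref{edge} with $q=n_1$ and $n=n_2$; it generates $\Z$ since $1\in B$.
A clique shares at most two vertices with an induced bipartite subgraph, which proves Theorem~\ref{two_points} for $i=\re$.
For $i=\rv$, use the set $B'$ given by Lemma~\ref{transfer} with $m=n_2$.
Its vertex-optimal sets of sizes $n_1$ and $n_2$ are edge-optimal for $B$, so they also share at most two points.

Theorem~\ref{not_nested} follows by choosing $n_1=\max\{N,3\}$ and $n_2=8n_1$.\qed

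\section{Long intervals are optimal}\label{sec:intervals}

Following~\cite{BW}, we find one boundary point in each residue class modulo a generator.
The shortcut is to first locate a long interval inside an optimal set, which separates the boundary points on its left from those on its right.
For this we use the subadditivity of $\abs{(A+x)\setminus A}$, a standard device going back to Erd\H os--Heilbronn~\cite{EH}.

\begin{proof}[Proof of Theorem~\ref{interval_opt}]
Put $\sigma=\sum_{b\in B}\abs b$, $b^+=\max(B\cup\{0\})$ and $b^-=-\min(B\cup\{0\})$.
By \eqref{eqn:boundaries},
\begin{equation}\label{eqn:interval}
\abs{\partial_{\re,G}[n]}\leq\sigma\qquad\text{and}\qquad\abs{\partial_{\rv,G}[n]}\leq b^++b^-\leq\sigma.
\end{equation}
Write $1$ as a sum of $\ell$ elements of $\pm B$, with repetition allowed.
Let $n\geq\ell\sigma^2$ and $i\in\{\re,\rv\}$, and fix $A\in\Opt_{i,G}(n)$.

The function $\delta(x)=\abs{(A+x)\setminus A}=\frac12\abs{(A+x)\mathbin\triangle A}$ is even, and the triangle inequality for symmetric differences gives $\delta(x+y)\leq\delta(x)+\delta(y)$.
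Since $\delta(b)\leq\abs{\partial_{i,G}A}\leq\sigma$ for each $b\in B$, we get $\delta(1)\leq\ell\sigma$.
But $\delta(1)$ counts the maximal intervals of $A$, so $A$ contains an interval $I$ with $\abs I\geq n/(\ell\sigma)\geq\sigma$.

Given a non-zero $b\in B$, start from each of $\abs b$ consecutive points of $I$ and take steps of $b$ until first leaving $A$.
These walks lie in different classes modulo $\abs b$, so they end at $\abs b$ distinct points of $(A+b)\setminus A$.
The endpoints are to the right of $I$ if $b>0$ and to its left if $b<0$.
Thus $\abs{\partial_{\re,G}A}\geq\sigma$ and $\abs{\partial_{\rv,G}A}\geq b^++b^-$, and \eqref{eqn:interval} shows that $[n]\in\Opt_{i,G}(n)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The same proof gives Theorem~\ref{two_points} on $\Z^d$ whenever $n_1\geq3$ and $n_2\geq8(n_1+d-1)$.
In Proposition~\ref{edge}, place $B$ on the first axis, add the standard generators $\pm\mathbf e_2,\dots,\pm\mathbf e_d$, and use the cosets of $q\Z\mathbf e_1$ as the classes.
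Each vertex then has $2(q+d-2)\leq n/4-2$ neighbors outside its class, so the count is unchanged.
In Lemma~\ref{transfer}, place $P$ on the first axis as well.
Hence Question~\ref{q.main} has a negative answer for both boundaries in every dimension.
Because $B'$ depends on $m$, this does not decide whether vertex-optimal sets can always be nested from some size onward when $d\geq2$, which is asked in~\cite[Question 4.1]{BW}.
\medskip

The price of the shorter argument is that our generating sets grow with $N$.
Those of Briggs and Wells have just four and eight elements, and their analysis also locates the phase transition in those particular graphs.
This suggests the following.

\begin{question}
Is there a constant $D$ such that the conclusion of Theorem~\ref{two_points} holds with $\abs B\leq D$ for pairs $n_1<n_2$ with $n_1$ arbitrarily large?
\end{question}

\begin{thebibliography}{9}

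\bibitem{BS}
L.~Babai and V.~T. S\'os.
Sidon sets in groups and induced subgraphs of Cayley graphs.
\emph{European Journal of Combinatorics}, 6(2):101--114, 1985.

\bibitem{BE}
B.~Barber and J.~Erde.
Isoperimetry in integer lattices.
\emph{Discrete Analysis}, Paper No.~7, 2018.

\bibitem{BL}
B.~Bollob\'as and I.~Leader.
Edge-isoperimetric inequalities in the grid.
\emph{Combinatorica}, 11(4):299--314, 1991.

\bibitem{BW}
J.~Briggs and C.~Wells.
Phase transitions in isoperimetric problems on the integers.
arXiv:2402.14087, 2024.

\bibitem{EH}
P.~Erd\H os and H.~Heilbronn.
On the addition of residue classes mod $p$.
\emph{Acta Arithmetica}, 9:149--159, 1964.

\bibitem{RV}
A.~J. Radcliffe and E.~Veomett.
Vertex isoperimetric inequalities for a family of graphs on $\Z^k$.
\emph{Electronic Journal of Combinatorics}, 19(2):P45, 2012.

\bibitem{SS}
C.~Strachan and K.~Swanepoel.
Edge isoperimetry of lattices.
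arXiv:2503.09591, 2025.

\bibitem{WW}
D.-L. Wang and P.~Wang.
Discrete isoperimetric problems.
\emph{SIAM Journal on Applied Mathematics}, 32(4):860--870, 1977.

\end{thebibliography}

\end{document}
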